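\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand\dd{\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\ee{\mathrm e}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\En{\mathcal E}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cW{\mathcal W}
\newcommand\sN{\mathsf N}
\newcommand\msc{\mu_{\mathrm{sc}}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Question}[section]

\title[Logarithmic energy of $\beta$-ensembles]
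{Monotonicity and phase transition\\ of the logarithmic energy for $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chafa\"i, Dadoun, and Youssef conjectured that the logarithmic energy of the mean spectral distribution of the $\beta$-Hermite ensemble decreases with the dimension~$n$, and proved it for $\beta=2$. We show that for every $\beta>0$ this energy is strictly decreasing and strictly convex for large~$n$, and that small dimensions must be excluded. Its excess over the energy of the semi-circle law has a phase transition at $\beta=4$: it is of order $n^{-2}\log n$ for $\beta\le4$, $\beta\ne2$, and of order $n^{-1-4/\beta}$ for $\beta>4$, with explicit constants. The transition is caused by the Friedel oscillations of the level density. For every $\beta>0$ we obtain complete pointwise asymptotic expansions of this density, in the bulk and at the edge, and we compute the amplitude of the leading oscillation.
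\end{abstract}
\maketitle

\section{Introduction}

A limit theorem is sometimes accompanied by a Lyapunov functional, which improves at each step and is optimal at the limit. Entropy plays this role for the Boltzmann equation and for the central limit theorem~\cite{ABBN}. Chafa\"i, Dadoun, and Youssef~\cite{CDY} proposed that for Wigner's theorem, with the dimension as time, the role is played by the penalized logarithmic energy
\[
\En_1^{(2)}(\mu):=\frac12\int x^2\,\mu(\dd x)+\En(\mu),\qquad
\En(\mu):=\iint\log\frac1{|x-y|}\,\mu(\dd x)\mu(\dd y).
\]
Its minimum is $\frac34$, attained at the semi-circle law $\msc$ on $[-2,2]$. Write $\mu_A$ for the empirical spectral distribution of a matrix~$A$. When $A$ is a normalized $n\times n$ GUE matrix, they proved that
\begin{equation}\label{eq:GUE}
\En_1^{(2)}(\EE\mu_A)-\frac34=\frac12\Bigl(\log n+\gamma+\frac1{2n}-\sum_{k=1}^n\frac1k\Bigr),
\end{equation}
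where $\gamma$ is Euler's constant. This sequence is decreasing and convex. Assiotis~\cite{Assiotis} showed that monotonicity can fail in small dimensions for matrices with independent entries, and asked whether it holds beyond a threshold.

The phenomenon is also conjectured in~\cite[\S\,6.1]{CDY}, on the basis of simulations, for the $\beta$-Hermite ensemble. Let $\beta>0$ and
\[
\kappa:=2/\beta .
\]
Take independent variables $a_j\sim\mathcal N(0,\kappa)$ and $b_j>0$ with $b_j^2/\kappa\sim\mathrm{Gamma}(j/\kappa)$. Let $J_n$ be the symmetric tridiagonal matrix with diagonal $a_1,\dots,a_n$ and off-diagonal $b_1,\dots,b_{n-1}$. By~\cite{DE}, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $J_n/\sqrt n$ have density proportional to
\begin{equation}\label{eq:gas}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,\exp\Bigl(-\frac{\beta n}4\sum_i\lambda_i^2\Bigr).
\end{equation}
The normalization of~\cite{CDY}, which makes the mean second moment equal to one, is $H_n^{(\beta)}:=J_n/\sqrt{n-1+\kappa}$. We set
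\[
u_n:=\En_1^{(2)}\bigl(\EE\mu_{H_n^{(\beta)}}\bigr)-\frac34,\qquad \Delta u_n:=u_{n+1}-u_n .
\]

\begin{prob}\label{qu}
Does $u_n$ decrease to $0$, whatever the value of $\beta>0$?
\end{prob}

For general $\beta$ there is no determinantal structure, and the increments to be signed can be nearly as small as $n^{-3}$. Our first theorem answers the question.

\begin{theorem}[Monotonicity, convexity, and phase transition]\label{th:energy}
Let $\beta>0$ and
\[
\varphi_\beta(t):=
\begin{dcases}
\frac{(\beta-2)^2}{12\beta^2}\,\frac{\log t}{t^2}&\text{if }\beta<4,\ \beta\ne2,\\
\frac1{24\,t^2}&\text{if }\beta=2,\\
\frac1{16}\,\frac{\log t}{t^2}&\text{if }\beta=4,\\
\frac{2^{1-6\kappa}\,\Gamma(1+\kappa)^2\,\Gamma(\frac32-3\kappa)}{\sqrt\pi\,\Gamma(2-3\kappa)}\,\frac1{t^{1+4/\beta}}&\text{if }\beta>4.
\end{dcases}
\]
For every integer $k\ge0$, we have $\Delta^ku_n\sim\varphi_\beta^{(k)}(n)$ as $n\to\infty$. In particular there is $n_0(\beta)$ such that $(u_n)_{n\ge n_0(\beta)}$ is strictly decreasing and strictly convex. The threshold cannot be removed: for $\beta=6$,
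\[
u_2-u_1=\log2-\tfrac{27}{40}>0 .
\]
\end{theorem}

Two effects compete. Relative to $\msc$, the mean distribution carries a charge $(\kappa-1)/(4n)$ at each edge, spread on the scale $n^{-2/3}$, and this costs an energy of order $n^{-2}\log n$. In the bulk, its density has ripples of wavelength $1/n$ and amplitude $n^{-2/\beta}$, known as Friedel oscillations, and these cost $n^{-1-4/\beta}$. The ripples are invisible to every order of the expansion of smooth linear statistics in powers of $1/n$~\cite{Johansson,BG}, yet they govern the energy when $\beta>4$. We therefore need pointwise information.

Let $\mu_n:=\EE\mu_{J_n/\sqrt n}$, let $\rho_n$ be its density, and let $G_n(z):=\int(z-y)^{-1}\mu_n(\dd y)$ for $\Im z>0$. On the real axis $G_n$ denotes the boundary value, so that $\rho_n=-\Im G_n/\pi$. For $x=2\cos\theta$ with $0<\theta<\pi$, put
\[
\xi:=n(4-x^2)^{3/2}=8n\sin^3\theta,\qquad
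\Phi(\theta):=2\theta-\sin2\theta,\qquad
\Theta:=n\Phi(\theta)+(1-\kappa)\bigl(\theta-\tfrac\pi2\bigr).
\]
Thus $\xi$ is comparable to the number of eigenvalues between $x$ and the nearest edge. By symmetry it is enough to consider $\theta\le2\pi/3$. Let $\cC$ be the set of smooth functions $c\colon(0,2\pi/3]\to\CC$ such that $(\theta\partial_\theta)^kc=O(\theta^{1/2})$ for each $k\ge1$. These functions have a limit at $0$.

\begin{theorem}[Friedel oscillations for every $\beta$]\label{th:bulk}
Let $\beta>0$. There are functions $c_{m,j}\in\cC$, indexed by integers $m,j\ge0$, such that for all $K,\delta>0$, uniformly for $\theta\le2\pi/3$ with $\xi\ge n^\delta$,
\begin{equation}\label{eq:bulk}
G_n(x)=\ee^{-\ii\theta}-2\ii\sin\theta\;S_n(\theta),\qquad
S_n(\theta)=\sum_{\kappa m^2+j<K}\frac{c_{m,j}(\theta)}{\xi^{\kappa m^2+j}}\,\ee^{-\ii m\Theta}+O(\xi^{-K}).
\end{equation}
The $c_{m,0}$ are real constants, and $c_{0,0}=0$, $c_{0,1}=\ii(1-\kappa)\ee^{-\ii\theta}$, $c_{1,0}=-\Gamma(1+\kappa)$. In particular,
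\[
\rho_n(x)=\frac{\sqrt{4-x^2}}{2\pi}\Bigl(1+\frac{1-\kappa}{n(4-x^2)}-\frac{2\Gamma(1+\kappa)}{\xi^{\kappa}}\cos\Theta+O\bigl(\xi^{-\min(2,\,1+\kappa,\,4\kappa)}\bigr)\Bigr).
\]
\end{theorem}

The exponents $2m^2/\beta$ are those predicted by Haldane's harmonic fluid theory~\cite{Haldane}. Oscillating expansions were obtained for $\beta\in\{1,2,4\}$ with orthogonal polynomials, see~\cite{FFG} and its references. Desrosiers and Forrester~\cite{DF} treated even integers $\beta$ through a $\beta$-fold integral, and found there the constant $\Gamma(1+2/\beta)$. We know of no earlier proof for other values of~$\beta$.

\begin{theorem}[Expansion at the edge for every $\beta$]\label{th:edge}
Let $\beta>0$. There are a smooth function $\varrho$ on $\RR$ and linear differential operators $\mathcal R_j$ with polynomial coefficients such that for every $J\ge1$, locally uniformly in~$s$,
\[
n^{1/3}\rho_n(2+n^{-2/3}s)=\varrho(s)+\sum_{1\le j<J}n^{-j/3}\,\mathcal R_j\varrho(s)+O(n^{-J/3}).
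\]
\end{theorem}

For $\beta\in\{1,2,4\}$, edge expansions of this type are studied by Bornemann~\cite{Bornemann}. For even $\beta$, the limit and the rate of convergence are in~\cite{DF,FT}.

Our method uses two exact equations for the law of the ratio of consecutive characteristic polynomials: a Markov recursion in $n$ and a differential equation in $x$. In the bulk, the equation in $x$ determines each harmonic up to a constant, and the recursion determines how this constant depends on $n$. At the edge, the leading terms of the two equations cancel each other. In both regimes only approximate solutions of the adjoint equations are needed, and no scaling limit is used.

Several ingredients have precedents. The Markov chain is the one studied by Valk\'o and Vir\'ag~\cite{VV}. The differential equation is a finite-$n$ form of the equation of Bloemendal and Vir\'ag~\cite{BV}, and related finite-$n$ equations appear in~\cite{Rumanov}. A system of differential equations for the Fourier coefficients of a phase is used for the $\mathrm{Sine}_\beta$ process in~\cite{QV}. The computation of $c_{1,0}$ is modeled on Teschner's argument in Liouville theory~\cite{Teschner}.

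We do not obtain an explicit value of $n_0(\beta)$, and we do not know whether $n_0(\beta)=2$ always suffices. We also do not evaluate $c_{m,0}$ for $m\ge2$.

\medskip

Section~\ref{sec:prelim} contains the differential equation and an a priori estimate. Theorems~\ref{th:bulk} and~\ref{th:edge} are established in Sections~\ref{sec:bulk} and~\ref{sec:edge}, and Theorem~\ref{th:energy} in Section~\ref{sec:energy}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}
Constants may depend on $\beta$. A quantity is \emph{negligible} if it is $O(n^{-L})$ for every $L$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The upper half-plane is $\HH$, with hyperbolic metric $|\dd z|/\Im z$. We write
\[
U(z):=\int\log(z-y)\,\msc(\dd y),\qquad g(z):=U'(z)=\tfrac12\bigl(z-\sqrt{z^2-4}\bigr),
\]
so that $g^2-zg+1=0$. At $x=2\cos\theta$, the boundary values satisfy $g=\ee^{-\ii\theta}$ and $2\Im U=\Phi(\theta)$.

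The class $\cC$ is an algebra, and it contains the smooth functions on $[0,2\pi/3]$. It is stable under $\sin\theta\,\partial_\theta$ and, by integration by parts, under
\begin{equation}\label{eq:Cint}
c\longmapsto\sin^b\theta\int_{\pi/2}^\theta\frac{c(t)}{\sin^{b+1}t}\,\dd t,\qquad b\ge1 .
\end{equation}

We use three known facts, valid for all $\beta>0$.
\begin{enumerate}
\item[(a)] \emph{Spectral weights}~\cite{DE}. The squared last coordinates of the unit eigenvectors of $J_n$ are independent of the eigenvalues and have the Dirichlet$(1/\kappa,\dots,1/\kappa)$ law.
\item[(b)] \emph{Rigidity}~\cite[Theorem~2.4]{BEY}. For each $\eps>0$, w.o.p.,
\[
\max_i|\lambda_i|\le2+n^{-2/3+\eps},\qquad
\sup_{t}\bigl|\#\{i:\lambda_i\le t\}-n\msc((-\infty,t])\bigr|\le n^\eps .
\]
\item[(c)] \emph{Central limit theorem}~\cite{Johansson}. For fixed $z\in\HH$, the imaginary part of
\[
X_n(z):=\sum_i\log(z-\lambda_i)-nU(z)
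\]
converges in law to a Gaussian with mean $\frac{\kappa-1}2\arg(1-g^2)$ and variance $\frac\kappa2\log\frac{|1-g^2|}{1-|g|^2}$, where $g=g(z)$.
\end{enumerate}

\subsection{Ratios of characteristic polynomials}
Let $r_n(z):=\det(z-J_n)/\det(z-J_{n-1})$. Then $1/r_n(z)$ is the $(n,n)$ entry of $(z-J_n)^{-1}$, and
\begin{equation}\label{eq:rec}
r_1=z-a_1,\qquad r_{n+1}=z-a_{n+1}-b_n^2/r_n .
\end{equation}
For $z\in\HH$ this gives, with $b_0:=0$,
\begin{equation}\label{eq:crude}
\Im r_n\ge\Im z,\qquad|r_n|\le|z|+|a_n|+b_{n-1}^2/\Im z .
\end{equation}
Put $R_n(z):=r_n(z\sqrt n)/\sqrt n$. For a rational function $\phi(R)$ with no pole in $\HH$, let
\[
\av\phi(z):=\EE\,\phi(R_n(z)).
\]
By (a), $G_n=\av{1/R}$.

\begin{lemma}[Differential equation]\label{lem:pde}
For every such $\phi$ and every $z\in\HH$,
\begin{equation}\label{eq:pde}
\frac{\dd}{\dd z}\av\phi=\bigl\langle n(1-zR+R^2)\phi'-\kappa(R\phi')'\bigr\rangle .
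\end{equation}
\end{lemma}

\begin{proof}
Before rescaling, the claim is
\[
\frac{\dd}{\dd z}\EE\,\phi(r_n)=\EE\bigl[(n-zr+r^2)\phi'(r)-\kappa(r\phi'(r))'\bigr]_{r=r_n}.
\]
We use the identities $\EE[a_jf(a_j)]=\kappa\,\EE f'(a_j)$ and $\EE[(b-n)f(b)]=\kappa\,\EE[bf'(b)]$, where $b:=b_n^2$. Integrability is ensured by~\eqref{eq:crude}. For $n=1$ we have $r^2-zr=-a_1r$, so the right side equals $\EE\phi'(r_1)$, as required.

Assume the claim for $n$. Write $r:=r_n$, $a:=a_{n+1}$, and $t:=z-a-b/r$. Conditioning on $(a,b)$ and applying the claim to $r\mapsto\phi(t)$ gives the first line below:
\begin{align*}
\frac{\dd}{\dd z}\EE\,\phi(t)
&=\EE\Bigl[\Bigl(1+b-\frac{zb}r+\frac{(n+\kappa)b}{r^2}\Bigr)\phi'(t)-\frac{\kappa b^2}{r^3}\phi''(t)\Bigr]\\
&=\EE\Bigl[\Bigl(n+1-\frac{zb}r+\frac{b^2}{r^2}\Bigr)\phi'(t)-\frac{\kappa b}r\phi''(t)\Bigr]
=\EE\Bigl[\Bigl(n+1-\frac{tb}r\Bigr)\phi'(t)\Bigr].
\end{align*}
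The second equality is the identity for $b$ with $f=\phi'(t)$ and $f=b\phi'(t)$. The third is the identity for $a$. Finally $-b/r=t-z+a$ and $\EE[at\phi'(t)]=-\kappa\,\EE(t\phi'(t))'$, which yields the claim for $n+1$.
\end{proof}

\subsection{Boundary values}
The Gaussian diagonal lets us pass from $\HH$ to the real axis.

\begin{lemma}[Complex Cameron--Martin shift]\label{lem:CM}
Let $I\subset\{1,\dots,n\}$. Let $Y(z)$ be a function of $(z\sqrt n-a_j)_{j\in I}$ and $(b_j)_j$ which is holomorphic in $z\in\HH$ and locally bounded in $L^2$. Then $\EE Y$ extends to an entire function, and
\[
|(\EE Y)(z+t)|\le\|Y(z)\|_{L^2}\,\ee^{n|I||t|^2/(2\kappa)},\qquad z\in\HH,\ t\in\CC .
\]
\end{lemma}

\begin{proof}
For real $t$, shifting the variables $a_j$, $j\in I$, gives
\[
\EE Y(z+t)=\EE\Bigl[Y(z)\exp\Bigl(-\frac{t\sqrt n}\kappa\sum_{j\in I}a_j-\frac{n|I|t^2}{2\kappa}\Bigr)\Bigr].
\]
The right side is entire in $t$, and the bound is the Cauchy--Schwarz inequality.
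\end{proof}

From now on $\av\phi$ denotes the entire extension, which still satisfies~\eqref{eq:pde}. If $\phi$ is bounded on $\HH$, then $\av\phi(x)=\EE\phi(R_n(x))$ for real $x$. The next lemma says that, on the real axis, $R_n$ behaves as if it stayed in a compact part of $\HH$.

\begin{lemma}[A priori estimate]\label{lem:apriori}
Fix $\eps\in(0,\frac1{20})$ and integers $k,K,L\ge0$. For $-1\le x\le2+n^{-2/3+\eps}$, set
\begin{gather*}
x_0:=\min(x,2),\qquad\ell:=\max\bigl(\sqrt{2-x_0},\,n^{-1/3}\bigr),\\
\cK:=\bigl\{R:\ |R-x_0/2|\le\ell n^{3\eps},\ \Im R\ge\ell n^{-3\eps}\bigr\}.
\end{gather*}
If $\phi$ is rational and $|\phi(R)|\le n^K(|R|+1/\Im R)^K$ on $\HH$, then
\[
|\av\phi^{(k)}(x)|\le C(n^{1+\eps}\ell)^k\sup_{\cK}|\phi|+Cn^{-L},
\]
where $C$ does not depend on $n$, $x$, or $\phi$.
\end{lemma}

\begin{proof}
Put $\eta:=n^{-\eps}/(n\ell)$.

\emph{Step 1: $R_n(x+\ii\eta)\in\cK$ w.o.p.} Let $\eta':=n^\eps/(n\ell)$, $z':=x_0+\ii\eta'$, and $\ell':=|z'-2|^{1/2}$. Then $\ell\le\ell'\le2\ell n^{\eps/2}$. By~\eqref{eq:rec} and (a),
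\[
R_n(z')=z'-\frac{a_n}{\sqrt n}-\frac1n\sum_{i<n}\frac{\gamma_i}{z'-y_i},
\]
where the $y_i$ are the eigenvalues of $J_{n-1}/\sqrt n$, and the $\gamma_i$ are i.i.d.\ Gamma variables of mean one, independent of the $y_i$. We apply (b) to the sum with $\gamma_i$ replaced by $1$, and the Marcinkiewicz--Zygmund inequality to the remaining centered sum. This shows that, w.o.p.,
\[
|R_n(z')-z'+g(z')|\le n^{\eps/4}\Bigl(\frac1{\sqrt n}+\frac1{n\eta'}+\sqrt{\frac{\ell'}{n\eta'}}\Bigr)=o(\ell').
\]
The point $z'-g(z')$ is within $O(\ell')$ of $x_0/2$, and its imaginary part is comparable to $\ell'$. So $R_n(z')$ is within hyperbolic distance $\frac\eps2\log n+O(1)$ of $x_0/2+\ii\ell$. The distance from $z'$ to $x+\ii\eta$ is at most $2\eps\log n+1$. By the Schwarz--Pick lemma, $R_n(x+\ii\eta)$ lies in the hyperbolic ball of radius $3\eps\log n$ about $x_0/2+\ii\ell$, which is contained in $\cK$.

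\emph{Step 2: truncation.} Let $M:=\min(n,\lceil n^{1+2\eps}\ell^2\rceil)$. A tilde indicates that $b_{n-M}$ is replaced by $0$. We claim that $R_n(z)-\tilde R_n(z)$ is w.o.p.\ negligible for $z\in\{x+\ii\eta,\,x+\ii/n\}$. We may assume that $M<n$. Then $M\ge n^{1/3+2\eps}$ and $x\ge2-n^{-2\eps}M/n$.

Let $p:=n-\lceil M/2\rceil$ and $E:=\sqrt n\,(2-M/(3n))$. By (b), w.o.p.\ the spectrum of $J_p$ lies in $[-E,E]$. So does that of $\tilde J_p$, which is a direct sum of principal submatrices of $J_p$. The $(p,p)$ entries of $J_p^i$ and $\tilde J_p^i$ agree for $i\le d:=\lfloor M/2\rfloor$. Let $\zeta:=z\sqrt n$ and let $T_d$ be the Chebyshev polynomial. The polynomial
\[
t\longmapsto\frac{1-T_d(t/E)/T_d(\zeta/E)}{\zeta-t}
\]
approximates $(\zeta-t)^{-1}$ on $[-E,E]$ with negligible error, because
\[
|T_d(\zeta/E)|\ge T_d(1+cM/n)\ge\tfrac12\exp\bigl(c'M^{3/2}n^{-1/2}\bigr)\ge\tfrac12\exp(c'n^{3\eps}).
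\]
Hence $1/r_p(\zeta)-1/\tilde r_p(\zeta)$ is negligible. By~\eqref{eq:crude}, the hyperbolic distance between $r_p$ and $\tilde r_p$ is w.o.p.\ negligible as well. The maps~\eqref{eq:rec} do not increase this distance, and a second use of~\eqref{eq:crude} proves the claim.

\emph{Step 3.} The growth assumption bounds $\phi'$ by Cauchy's estimate, and~\eqref{eq:crude} controls the exceptional events. Therefore $Y_1:=\phi(R_n)-\phi(\tilde R_n)$ has negligible $L^2$ norm at $x+\ii/n$. Likewise, the $L^2$ norm of $Y_2:=\phi(\tilde R_n)$ at $x+\ii\eta$ is at most $\sup_\cK|\phi|$ plus a negligible term. Apply Lemma~\ref{lem:CM} to $Y_1$ with $|I|=n$ and $|t|\le2/n$. Apply it to $Y_2$ with $|I|=M$ and $|t|\le2\eta$, noting that $nM\eta^2\le2$. Cauchy's estimates on the discs of radii $1/n$ and $\eta$ about $x$ finish the proof.
\end{proof}

\section{Level density in the bulk}\label{sec:bulk}

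This section establishes Theorem~\ref{th:bulk}. Let $x=2\cos\theta$ with $\theta\le2\pi/3$, and let $\omega:=\ee^{\ii\theta}$. We map $\HH$ to the unit disc by
\[
Z:=\frac{R-\omega}{R-\bar\omega}.
\]
For every $M\ge1$,
\[
\frac1R=\bar\omega-2\ii\sin\theta\sum_{m=1}^M(\bar\omega^2Z)^m+(\bar\omega^2Z)^M\Bigl(\frac1R-\bar\omega\Bigr).
\]
If $\xi\ge1$, the scale $\ell$ of Lemma~\ref{lem:apriori} is comparable to $\sin\theta$. Then $1-|Z|^2=4\sin\theta\,\Im R/|R-\bar\omega|^2\ge cn^{-9\eps}$ on $\cK$, so the last term has a negligible bracket when $M\ge n^{10\eps}$. Define $S_n$ by the first identity in~\eqref{eq:bulk}. Renaming $\eps$, we get for each small $\eps>0$
\begin{equation}\label{eq:trunc}
S_n(\theta)=\sum_{1\le m\le n^\eps}\bar\omega^{2m}\av{Z^m}+\text{negligible},\qquad|\av{Z^m}|\le1 .
\end{equation}
Since $R_n(-x)$ and $-R_n(x)$ have the same law, changing $\theta$ into $\pi-\theta$ conjugates $\av{Z^m}$ and $S_n$.

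We begin by diagonalizing~\eqref{eq:pde} to arbitrary order. An \emph{operator} will mean a differential operator in $Z$ whose coefficients are polynomials in $Z,\omega,\bar\omega$ that do not depend on $n$.

\begin{lemma}[Normal form]\label{lem:normal}
For each integer $K\ge2$ there is $\cW=1+\sum_{j=1}^K\xi^{-j}\cW_j$, where the $\cW_j$ are operators annihilating constants, such that $p_m:=\av{\cW Z^m}$ satisfies, for $m\ge1$ and $\xi\ge1$,
\begin{equation}\label{eq:ode}
2\sin\theta\,\frac{\dd p_m}{\dd\theta}=\Bigl(-\ii m\xi+\sum_{j<K}\Lambda_j(\theta,m)\,\xi^{-j}\Bigr)p_m+O\bigl(m^{C_K}\xi^{-K}\bigr).
\end{equation}
The $\Lambda_j$ are polynomials in $m,\omega,\bar\omega$, and $\Lambda_0=-6\kappa m^2\cos\theta+2\ii m(1+\kappa)\sin\theta$. Moreover,
\begin{equation}\label{eq:c01}
-\sum_{m\ge1}\bar\omega^{2m}(\cW_1Z^m)|_{Z=0}=\ii(1-\kappa)\bar\omega .
\end{equation}
\end{lemma}

\begin{proof}
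Let $\sN:=Z\partial_Z$. We have $(1-xR+R^2)\partial_R=2\ii\sin\theta\,\sN$ and
\begin{equation}\label{eq:fields}
\partial_R=\frac{(1-Z)^2}{2\ii\sin\theta}\partial_Z,\qquad
R\partial_R=\frac{(1-Z)(\omega-\bar\omega Z)}{2\ii\sin\theta}\partial_Z,\qquad
\frac{\partial Z}{\partial\theta}\Big|_R=-\frac{(1-Z)(\omega+\bar\omega Z)}{2\sin\theta}.
\end{equation}
So for a function $\phi(\theta,Z)$ which is polynomial in $Z$, Lemma~\ref{lem:pde} reads
\begin{gather*}
2\sin\theta\,\frac{\dd}{\dd\theta}\av\phi=\av{(2\sin\theta\,\partial_\theta-\ii\xi\sN+\cB)\phi},\\
\cB:=-(1-Z)(\omega+\bar\omega Z)\partial_Z-\kappa(1-Z)^2\partial_Z(1-Z)(\omega-\bar\omega Z)\partial_Z .
\end{gather*}
Since $[\sN,Z^i\partial_Z^l]=(i-l)Z^i\partial_Z^l$, every operator can be written as $\Lambda+\ii[\sN,\mathcal V]$, where $\Lambda$ is its diagonal part in the basis $(Z^m)$ and $\mathcal V$ has zero diagonal. Starting from $\cW_0=1$, we can thus define $\Lambda_j$ and $\cW_{j+1}$ by
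\[
\Lambda_j+\ii[\sN,\cW_{j+1}]=\cB\cW_j+2\sin\theta\,\frac{\partial\cW_j}{\partial\theta}-6j\cos\theta\,\cW_j-\sum_{l=1}^j\cW_l\Lambda_{j-l}.
\]
By induction, $\Lambda_j$ and $\cW_{j+1}$ annihilate constants. Write $\Lambda_jZ^m=\Lambda_j(\theta,m)Z^m$. By construction,
\[
(2\sin\theta\,\partial_\theta-\ii\xi\sN+\cB)\cW Z^m-\Bigl(-\ii m\xi+\sum_{j<K}\Lambda_j(\theta,m)\xi^{-j}\Bigr)\cW Z^m
\]
is a finite sum of terms $\xi^{-j}\mathcal V Z^m$, with $j\ge K$ and $\mathcal V$ an operator. It is $O(m^{C_K}\xi^{-K})$ on the unit disc, which proves~\eqref{eq:ode}.

The coefficient of $Z^m$ in $\cB Z^m$ is $2\ii m\sin\theta-\kappa m\bigl((m-1)\omega+4m\cos\theta+(m+1)\bar\omega\bigr)$, which is the stated $\Lambda_0$. At $Z=0$, the equation for $j=0$ gives $-\cW_1Z^m=\cB Z^m/(\ii m)$. At this point $\cB Z=(\kappa-1)\omega+\kappa\bar\omega$, $\cB Z^2=-2\kappa\omega$, and $\cB Z^m=0$ for $m\ge3$. This gives~\eqref{eq:c01}.
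\end{proof}

Note that $p_0=1$. Inverting $\cW$ as a formal series in $1/\xi$, and increasing $C_K$ if necessary, we obtain
\begin{equation}\label{eq:inverse}
\av{Z^m}=p_m+\sum_{1\le j<K}\xi^{-j}\sum_{l\ge0,\ |l-m|\le C_K}v_{j,m,l}(\theta)\,p_l+O(m^{C_K}\xi^{-K}),
\end{equation}
where the $v_{j,m,l}$ are trigonometric polynomials of size $O(m^{C_K})$. The homogeneous part of~\eqref{eq:ode} is solved by
\begin{equation}\label{eq:Em}
E_m(\theta):=\frac{\ee^{-\ii mn\Phi(\theta)+\ii m(1+\kappa)(\theta-\pi/2)}}{(\sin\theta)^{3\kappa m^2}}
\exp\Bigl(\sum_{1\le j<K}\int_{\pi/2}^\theta\frac{\Lambda_j(t,m)}{\xi(t)^j}\,\frac{\dd t}{2\sin t}\Bigr).
\end{equation}
The corresponding constant of integration is $\alpha_m(n):=(-1)^{mn}p_m(\pi/2)$. We now find how it depends on~$n$.

\begin{lemma}[Dependence on the dimension]\label{lem:dim}
If $m\ge1$ and $\kappa m^2\le K-2$, there are constants $\alpha_{m,j}$ such that
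\[
\alpha_m(n)=n^{-\kappa m^2}\sum_{j<K}\alpha_{m,j}\,n^{-j}+O(n^{1-K}).
\]
\end{lemma}

\begin{proof}
Take $\theta\in[\pi/3,2\pi/3]$. For each fixed $l$, equation~\eqref{eq:ode} gives $p_l=\alpha_l(n)E_l+O(n^{-K})$, with $\alpha_l(n)=O(1)$. Define $\theta'$ by $\sqrt{n+1}\cos\theta'=\sqrt n\cos\theta$. A prime will indicate dimension $n+1$ and angle $\theta'$. By~\eqref{eq:rec},
\[
R'=(1+1/n)^{-1/2}\Bigl(2\cos\theta-\epsilon_1-\frac{1+\epsilon_2}R\Bigr),\qquad
\epsilon_1:=\frac{a_{n+1}}{\sqrt n},\quad\epsilon_2:=\frac{b_n^2}n-1 .
\]
Thus $Z'$ is the image of $Z$ under an automorphism of the disc, which depends smoothly on $(\theta,\epsilon_1,\epsilon_2,1/n)$. When the last three parameters vanish, it is the rotation $Z\mapsto\bar\omega^2Z$. Its Taylor coefficients there are therefore polynomials in $Z$. The $\epsilon_i$ are independent of $Z$, their moments are polynomials in $1/n$, and $\EE|\epsilon_i|^k=O(n^{-k/2})$. Consequently,
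\[
\EE[Z'^l\mid Z]=\sum_{j<K}n^{-j}\,\mathcal T_jZ^l+O(n^{-K}),
\]
where the $\mathcal T_j$ map polynomials to polynomials, are smooth in $\theta$, and $\mathcal T_0Z^l=\bar\omega^{2l}Z^l$.

Insert this in the definition of $p_m'$, use~\eqref{eq:inverse}, and divide by $E_m'$. Since $(n+1)\Phi(\theta')-n\Phi(\theta)$ is smooth in $(\theta,1/n)$, we obtain
\[
\alpha_m(n+1)=\sum_l\alpha_l(n)\,\ee^{\ii(m-l)n\Phi(\theta)}\sum_{j<K}t_{j,l}(\theta)\,n^{-j}+O(n^{-K}),
\]
with finitely many smooth functions $t_{j,l}$. On a finite-dimensional space of continuous functions, evaluation at a point can be represented by a test function. So there is $A\in C_c^\infty(\pi/3,2\pi/3)$ with $\int A=1$ and $\int A\,t_{j,m}=t_j:=t_{j,m}(\pi/2)$ for all $j<K$. Integration against $A$ makes the terms $l\neq m$ negligible, by non-stationary phase. Hence
\begin{equation}\label{eq:alpha}
\alpha_m(n+1)=\alpha_m(n)\sum_{j<K}t_jn^{-j}+O(n^{-K}).
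\end{equation}

At $\theta=\pi/2$ we have $\theta'=\theta$ and $E_m/E_m'=(-1)^m$, so $t_0=1$. The operator $\cW_1$ enters $t_1$ only through $[\mathcal T_0,\cW_1]$, whose diagonal is zero. Since $\EE\epsilon_i=0$ and $\EE\epsilon_i^2=\kappa/n$, the number $t_1$ is the $m$-th diagonal entry of
\[
\tfrac\kappa2\bigl(\partial_R^2+(R\partial_R)^2\bigr)-\tfrac{1+\kappa}2R\partial_R .
\]
By~\eqref{eq:fields} with $\omega=\ii$, the diagonal entries of $\partial_R^2$, $(R\partial_R)^2$, and $R\partial_R$ are $-\frac32m^2$, $-\frac12m^2$, and $0$. Thus $t_1=-\kappa m^2$.

The product $\Pi_n$ of the multipliers in~\eqref{eq:alpha}, from a large fixed index up to $n-1$, is therefore $n^{-\kappa m^2}$ times an asymptotic series in $1/n$ with nonzero constant term. The increments of $\alpha_m(n)/\Pi_n$ are $O(n^{\kappa m^2-K})$, and summing them proves the lemma.
\end{proof}

So far nothing prevents all the oscillations from vanishing. The next lemma computes the first one by transporting the central limit theorem from $\HH$ down to the real axis.

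\begin{lemma}[Amplitude of the first harmonic]\label{lem:amp}
Let $q(x):=\sqrt{4-x^2}$. For $A\in C_c^\infty(-1,1)$,
\[
\lim_{n\to\infty}n^\kappa\int A\,\ee^{\ii n\Phi(\theta)}G_n\,\dd x
=\ii\,\Gamma(1+\kappa)\int A\,q^{1-3\kappa}\,\ee^{-\ii(1-\kappa)(\theta-\pi/2)}\,\dd x .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an equation in $\HH$.} Let $P(z):=\prod_i(z-\lambda_i)$ and $\psi(z,y):=\EE[P(y)/P(z)]$ for $z\in\HH$. Multiply the density~\eqref{eq:gas} by $P(y)/(P(z)(y-\lambda_i))$, differentiate in $\lambda_i$, integrate, and sum over $i$. Using $2\sum_{i\ne j}(y-\lambda_i)^{-1}(\lambda_i-\lambda_j)^{-1}=P''(y)/P(y)$, we find
\[
\psi_{yy}-ny\psi_y+n^2\psi+\frac\kappa{z-y}(\psi_z+\psi_y)=0 .
\]
For $z=x+\ii\eta$, set
\[
\Psi(z):=\psi(z,\bar z),\qquad\Omega(z):=\ee^{2\ii n\Im U(z)}\Psi(z)=\EE\,\ee^{-2\ii\Im X_n(z)} .
\]
Then $|\Omega|\le1$ and, with $\bar\partial=\frac12(\partial_x+\ii\partial_\eta)$,
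\[
\bar\partial^2\Omega+n(2\bar g-\bar z)\bar\partial\Omega+n\overline{g'}\,\Omega+\frac\kappa{2\ii\eta}\bigl(\partial_x\Omega+n(\bar g-g)\Omega\bigr)=0 .
\]
Both $2\bar g-\bar z$ and $\bar g-g$ equal $\ii q(x)$ at $\eta=0$. After multiplication by $-4$, the equation becomes $(\cP+\cQ)\Omega=0$, where
\[
\cP:=\partial_\eta^2+2nq\,\partial_\eta-\frac{2\kappa nq}\eta,\qquad
\cQ:=-\partial_x^2-2\ii\partial_x\partial_\eta+\frac{2\ii\kappa}\eta\partial_x+n(k_1\partial_x+k_2\,\eta\partial_\eta+k_3).
\]
The functions $k_i$ are smooth on $[-1,1]\times[0,1]$ and do not depend on $n$.

\emph{Step 2: an approximate solution of the transposed equation.} In the variable $\tau:=2nq\eta$, the transpose of $\cP$ is $\cP^\top=(2nq)^2(\partial_\tau^2-\partial_\tau-\kappa/\tau)$. It annihilates
\[
v(\tau):=\int_0^\infty\ee^{-u}\Bigl(\frac u{u+\tau}\Bigr)^\kappa\dd u,
\]
as one sees by integrating $\partial_u[\ee^{-u}(u/(u+\tau))^{\kappa+1}]$. We have $v(0)=1$ and $v\sim\Gamma(1+\kappa)\tau^{-\kappa}$ at infinity. Also $|\tau^kv^{(k)}|\le C_kv$, and $v'=O(|\log\tau|)$ at zero.

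Let $\cF_j$ be the class of $n$-dependent functions $\chi(x,\eta)$, $0<\eta\le1$, vanishing for $x\notin\operatorname{supp}A$, such that for all $k,l$, uniformly in $n$,
\[
|\partial_x^k(\eta\partial_\eta)^l\chi|\le C_{k,l}\,(\eta+1/n)^j(1+n\eta)^{-\kappa}.
\]
Then $\chi_0:=A(x)v(\tau)\in\cF_0$, and $\cQ^\top\cF_j\subset(n+1/\eta)\cF_j$. Given $\chi_j\in\cF_j$, let $f$ be $\cQ^\top\chi_j$ times a smooth cutoff in $\eta$, equal to $1$ for $\eta\le\frac12$ and to $0$ for $\eta\ge1$. View $f$ as a function of $\tau$ at fixed $x$, and put
\[
\chi_{j+1}:=\frac{v(\tau)}{(2nq)^2}\int_0^\tau\frac1{v(t)^2}\int_0^\infty\ee^{-u}(vf)(t+u)\,\dd u\,\dd t .
\]
Then $\cP^\top\chi_{j+1}=-f$. The integrand of the $t$-integral is $O(n^{1-j}(1+t)^j\log(2+1/t))$, and this bound is stable under $\partial_x$ and $t\partial_t$. Hence $\chi_{j+1}\in\cF_{j+1}$. Fix an integer $J\ge\kappa$ and let $\chi:=\chi_0+\dots+\chi_J$. For $\eta\le\frac12$,
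\[
(\cP+\cQ)^\top\chi=\cQ^\top\chi_J=O\bigl(n^{1-\kappa}+n^{-\kappa}/\eta\bigr).
\]
Let $\eta_0:=n^{-L}$ with $L$ large, and fix $\eta_1\in(0,\frac12)$. Green's formula and $|\Omega|\le1$ give
\begin{equation}\label{eq:green}
I(\eta_1)-I(\eta_0)=O\bigl(n^{1-\kappa}\eta_1+n^{-\kappa}\log n\bigr),
\end{equation}
where
\[
I(\eta):=\int(\chi\,\partial_\eta\Omega+\tilde\chi\,\Omega)\,\dd x,\qquad
\tilde\chi:=n(2q+k_2\eta)\chi-\partial_\eta\chi+2\ii\partial_x\chi .
\]

\emph{Step 3: the upper boundary.} At height $\eta_1$, (b) gives $|\partial_\eta\Omega|\le2\EE|X_n'|=o(n)$. By (c), $\Omega$ converges boundedly to
\[
\Bigl(\frac{1-|g|^2}{|1-g^2|}\Bigr)^\kappa\ee^{-\ii(\kappa-1)\arg(1-g^2)}
=\Bigl(\frac{2\eta_1}{q^2}\Bigr)^\kappa\ee^{-\ii(1-\kappa)(\theta-\pi/2)}\bigl(1+O(\eta_1)\bigr).
\]
Moreover, $n^{\kappa-1}\tilde\chi=(2q\eta_1)^{-\kappa}\bigl(2qA\,\Gamma(1+\kappa)+O(\eta_1)+o(1)\bigr)$. Therefore
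\begin{equation}\label{eq:top}
n^{\kappa-1}I(\eta_1)=2\Gamma(1+\kappa)\int A\,q^{1-3\kappa}\,\ee^{-\ii(1-\kappa)(\theta-\pi/2)}\,\dd x+O(\eta_1)+o(1).
\end{equation}

\emph{Step 4: the lower boundary.} We have $\Psi(z)=\sum_k(-2\ii\eta)^k\,\EE\sigma_k(z)$, where $\sigma_k$ is the $k$-th elementary symmetric function of the numbers $(z-\lambda_i)^{-1}$. Lemma~\ref{lem:CM}, applied at height $1/n$, gives $|\EE\sigma_k|\le Cn^{2k}/k!$ for $|\Im z|\le1/n$. Hence, at height $\eta_0$,
\[
\Psi=1+O(n^{2-L}),\qquad\partial_\eta\Psi=-2\ii nG_n(x)+O(n^{4-L}).
\]
At that height $\chi=A+O(n^{1-L}\log n)$, while $\tilde\chi$ and each of its $x$-derivatives are $O(n\log n)$. The terms of $I(\eta_0)$ in which $\Psi$ is replaced by $1$ are thus negligible, since the phase $2n\Im U$ is non-stationary. For $L$ large, what remains is
\[
I(\eta_0)=-2\ii n\int A\,\ee^{\ii n\Phi(\theta)}G_n\,\dd x+o(n^{1-\kappa}).
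\]
Combine this with~\eqref{eq:green} and~\eqref{eq:top}, and let $n\to\infty$, then $\eta_1\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bulk}]
Fix $\delta\in(0,1)$ and $L$. We first prove a finite expansion of the form~\eqref{eq:bulk} with error $O(n^{-L})$. Apply Lemma~\ref{lem:normal} with $K$ such that $\delta(K-2)/2\ge L+2$. Then choose $\eps\le\delta/(4C_K)$ in~\eqref{eq:trunc}.

\emph{High harmonics.} Suppose that $\kappa m^2>K-2$ and $m\le2n^\eps$. Consider the interval on which $\theta\le\pi/2$ and $\xi\ge n^{\delta/2}$. There, the last exponent in~\eqref{eq:Em} is bounded uniformly in $m$, so $|E_m|$ is comparable to $(\sin\theta)^{-3\kappa m^2}$, which decreases in $\theta$. Solve~\eqref{eq:ode} starting from the left end of the interval, where $p_m=O(1)$. For $\xi\ge n^\delta$, this gives
\[
|p_m|\le Cn^{-\delta\kappa m^2/2}+Cm^{C_K}n^{-\delta K/2}=O(n^{-L-2}).
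\]
By~\eqref{eq:inverse}, the terms of~\eqref{eq:trunc} beyond some fixed index contribute $O(n^{-L})$ in total. This remains true for $\pi/2\le\theta\le2\pi/3$ by symmetry. Only finitely many $p_m$ are now involved, and for these~\eqref{eq:ode} extends the displayed bound up to $\theta=2\pi/3$.

\emph{Low harmonics.} Suppose that $m\ge1$ and $\kappa m^2\le K-2$, and solve~\eqref{eq:ode} starting from $\pi/2$. The forcing $O(\xi(t)^{-K})$ at $t$ is multiplied by $O((\xi(t)/\xi(\theta))^{\kappa m^2})$ on the way to $\theta$. Since $\kappa m^2<K$, we obtain $p_m=\alpha_m(n)E_m+O(\xi^{-K})$. The remainder in Lemma~\ref{lem:dim} contributes $O(n^{1-K}(n/\xi)^{\kappa m^2})=O(n\xi^{-K})$. By~\eqref{eq:Cint}, the $j$-th integral in~\eqref{eq:Em} belongs to $\xi^{-j}\cC$, and so does $n^{-j}$. Expanding the exponential, we get
\[
\bar\omega^{2m}p_m=\xi^{-\kappa m^2}\ee^{-\ii m\Theta}\sum_{j<K}\tilde c_{m,j}\,\xi^{-j}+O(n^{-L}),
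\]
with $\tilde c_{m,j}\in\cC$ and $\tilde c_{m,0}$ constant.

Substituting into~\eqref{eq:inverse} and~\eqref{eq:trunc} gives the announced expansion. Each $c_{m,0}$ is constant, $c_{0,0}=0$, and $c_{0,1}$ is given by~\eqref{eq:c01}. Integrating against $\ee^{\ii m\Theta}$ times a test function shows that the coefficients are unique, so they do not depend on $\delta$ or $L$. Since $\xi\le8n$ and $L$ is arbitrary, \eqref{eq:bulk} follows. Uniqueness and the symmetry of $S_n$ give
\begin{equation}\label{eq:sym}
c_{m,j}(\pi-\theta)=\overline{c_{m,j}(\theta)},\qquad\pi/3\le\theta\le2\pi/3,
\end{equation}
so $c_{m,0}$ is real. Finally, inserting~\eqref{eq:bulk} in Lemma~\ref{lem:amp} yields $c_{1,0}=-\Gamma(1+\kappa)$.
\end{proof}

\section{Level density at the edge}\label{sec:edge}

Here we prove Theorem~\ref{th:edge}, together with the estimate on differences that the energy requires. Put $h:=n^{-1/3}$ and $w:=(R-1)/h$. With brackets evaluated at $x=2+h^2s$, let
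\[
M_j(s):=\av{w^j},\qquad f_n:=M_1,\qquad F_n(s):=\av{w/R}=\frac{1-G_n(x)}h .
\]
Fix a small $\delta>0$. We write $O_*(h^j)$ for a function which, like each of its $s$-derivatives, is $O(h^jn^{C\delta})$ for $s=O(n^\delta)$. The constant $C$ may depend on the function and on the order of the derivative, but not on $\delta$. Apply Lemma~\ref{lem:apriori} with $\eps=2\delta$. On $\cK$ we have $|w|\le2n^{4\eps}$ and $|R|\ge\frac12$, so
\begin{equation}\label{eq:edgebounds}
M_j=O_*(1),\qquad\av{w^j/R}=O_*(1).
\end{equation}

\begin{lemma}[Slow evolution]\label{lem:slow}
There are affine differential operators $\cD_j$ and $\tilde\cD_j$ in $s$, with real polynomial coefficients, such that for every $J$,
\begin{equation}\label{eq:slow}
f_{n+1}-f_n=\sum_{4\le j<J}h^j\,\cD_jf_n+O_*(h^J),\qquad
F_n=f_n+\sum_{1\le j<J}h^j\,\tilde\cD_jf_n+O_*(h^J).
\end{equation}
Consequently $\Delta^kF_n=O_*(h^{3k+1})$ for every $k\ge1$, the differences being taken at fixed $s$.
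\end{lemma}

\begin{proof}
Since $1-xR+R^2=h^2(w^2-s-hsw)$, Lemma~\ref{lem:pde} with $\phi=w^j$ gives
\[
M_{j+1}=\tfrac1jM_j'+hsM_j+(s+\kappa hj)M_{j-1}+\kappa(j-1)M_{j-2},\qquad j\ge1 .
\]
So each $M_j$ is an affine differential expression in $f:=f_n$, with coefficients polynomial in $(s,h)$. In particular,
\begin{align*}
M_2&=f'+s+h(sf+\kappa),\\
M_3&=\tfrac12f''+\tfrac12+sf+\kappa+h\bigl(\tfrac12(sf)'+sf'+s^2+2\kappa f\bigr)+O_*(h^2),\\
M_4&=\tfrac16f'''+\tfrac13(sf)'+sf'+s^2+2\kappa f+O_*(h).
\end{align*}
Expanding $1/R=1/(1+hw)$ and using~\eqref{eq:edgebounds}, we have $F_n=\sum_{j<J}(-h)^jM_{j+1}+O_*(h^J)$. This is the second expansion in~\eqref{eq:slow}. In its first terms $\kappa$ cancels:
\begin{equation}\label{eq:cancel}
hs+F_n(s)=f-hf'+\frac{h^2}2f''-\frac{h^3}6f'''+\frac{h^2}2+\frac{h^3}6(sf)'+O_*(h^4).
\end{equation}

Next, \eqref{eq:rec} gives $\EE r_{n+1}=z-n\,\EE[1/r_n]$. With $\epsilon:=(1+h^3)^{1/6}$, this identity reads
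\[
\epsilon f_{n+1}(s)=h\tilde s+F_n(\tilde s)-\frac{\epsilon^3-1}h,\qquad
\tilde s:=\frac s\epsilon+\frac{2(\epsilon^3-1)}{h^2}=s+h-\frac{h^3}6s+O_*(h^4).
\]
Taylor's formula turns it into an expansion of $f_{n+1}$ in powers of $h$, with coefficients of the required type. By~\eqref{eq:cancel} and $(\epsilon^3-1)/h=h^2/2+O(h^5)$,
\[
\epsilon f_{n+1}(s)=f(\tilde s-h)+\frac{h^3}6(sf)'+O_*(h^4)=\Bigl(1+\frac{h^3}6\Bigr)f(s)+O_*(h^4).
\]
Hence the terms of orders $h$, $h^2$, and $h^3$ in $f_{n+1}-f_n$ vanish, which proves~\eqref{eq:slow}.

Since $\Delta^kh^j=O(h^{j+3k})$, the discrete Leibniz rule and induction on $k$ give $\Delta^kf_n=O_*(h^{3k+1})$. The same bound for $F_n$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Let $s$ range over a compact set, so that $\delta$ can be taken arbitrarily small. Because $h^4=n^{-4/3}$, \eqref{eq:slow} shows that $f_n$ converges, with all its derivatives, to a limit $f_\infty$. Sum the first identity in~\eqref{eq:slow} from $n$ to infinity and iterate, using that $\sum_{i\ge n}i^{-j/3}$ has an expansion in positive powers of $h$ for $j\ge4$. This expands $f_n$, and then $F_n$, in powers of $h$. The coefficients are affine differential expressions in $f_\infty$ with real polynomial coefficients. As $n^{1/3}\rho_n(2+h^2s)=\Im F_n(s)/\pi$, the theorem holds with $\varrho:=\Im f_\infty/\pi$.
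\end{proof}

\section{Logarithmic energy of the \texorpdfstring{$\beta$}{beta}-Hermite ensemble}\label{sec:energy}

We turn to Theorem~\ref{th:energy}. Let
\[
e_n:=n^2\bigl(\En_1^{(2)}(\mu_n)-\tfrac34\bigr).
\]
The second moment of $\mu_n$ is $1+(\kappa-1)/n$, so by scaling
\begin{equation}\label{eq:un}
u_n=\frac{e_n}{n^2}-\frac12\Bigl(\frac{\kappa-1}n-\log\Bigl(1+\frac{\kappa-1}n\Bigr)\Bigr).
\end{equation}
We first reduce $e_n$ to a single integral.

\begin{lemma}\label{lem:formula}
Let $\nu:=n(\mu_n-\msc)$ and $D(x):=\nu((x,\infty))$. Then
\begin{equation}\label{eq:en}
e_n=n\int_\RR\Bigl(\operatorname{sgn}(x)\sqrt{(x^2-4)_+}-\Re(G_n-g)(x)\Bigr)D(x)\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $V(x):=\int\log|x-y|\,\nu(\dd y)$. Expanding the quadratic functional around $\msc$ gives
\[
e_n=\int\Bigl(n\bigl(\tfrac12x^2-2\Re U(x)\bigr)-V(x)\Bigr)\nu(\dd x).
\]
Integrate by parts, using $\nu(\RR)=0$, $V'=n\Re(G_n-g)$, and $x-2\Re g=\operatorname{sgn}(x)\sqrt{(x^2-4)_+}$.
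\end{proof}

\begin{lemma}[Differences of the energy]\label{lem:diff}
Let $\beta\neq2$ and $\phi(t):=t^2\varphi_\beta(t)$. For every $k\ge1$, we have $\Delta^ke_n\sim\phi^{(k)}(n)$.
\end{lemma}

\begin{proof}
Fix $k$ and a small $\delta>0$. For large $N$, we compare the dimensions $n\in\{N,\dots,N+k\}$ using the same cutoff scale $\sigma:=N^\delta$ for all of them. Let $\chi$ be smooth, with $\chi(x)+\chi(-x)=1$ and $\chi=0$ on $(-\infty,-\frac12]$. Let $\psi$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. The integrand in~\eqref{eq:en} is even. Hence $e_n=e_n^{\mathrm{edge}}+e_n^{\mathrm{bulk}}$, where the two terms are the integrals with weights
\[
2\bigl(1-\psi(-s/\sigma)\bigr)\quad\text{and}\quad2\chi(x)\psi(-s/\sigma),\qquad s:=n^{2/3}(x-2).
\]

\emph{Step 1: the edge.} The range $s\ge\sigma$ is negligible. Indeed, $|G_n|\le Cn$ on $\RR$ by Lemma~\ref{lem:CM}. Moreover $x^3D(x)$ is uniformly negligible in this range, by (b), the Cauchy--Schwarz inequality, and the boundedness of each moment of $\mu_n$.

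For $|s|\le\sigma$, put $F_n^{\mathrm{sc}}:=(1-g)/h=\sqrt{s+\ii0}\,\sqrt{1+h^2s/4}-hs/2$. Up to a negligible term, the integrand of~\eqref{eq:en} is
\[
\Bigl(2\sqrt{s_+(1+h^2s/4)}+\Re(F_n-F_n^{\mathrm{sc}})(s)\Bigr)
\Bigl(\frac1\pi\int_s^\sigma\Im(F_n-F_n^{\mathrm{sc}})\Bigr)\dd s .
\]
Lemma~\ref{lem:slow} and the Leibniz rule give $\Delta^ke_N^{\mathrm{edge}}=O(N^{-k-1/3+C\delta})$. This is $o(N^{-k})$ once $\delta$ is small enough.

\emph{Step 2: the bulk integrand.} On the support of the second weight, $\xi\ge c\sigma^{3/2}$, so Theorem~\ref{th:bulk} applies. In Steps 2 and 3, the sums are finite and long enough that the omitted remainders are $O(N^{-L})$, with $L$ as large as we wish. In the variable $\theta$,
\[
\frac{\dd D}{\dd\theta}=\frac{\xi\,\Re S_n}{2\pi\sin\theta},\qquad
e_n^{\mathrm{bulk}}=-\int\chi\psi\;\xi\,(\Im S_n)\,D\,\frac{\dd\theta}{\sin\theta}.
\]
We integrate the first identity term by term. For $m=0$, we use $\Re c_{0,1}=(1-\kappa)\sin\theta$ and~\eqref{eq:Cint}. For $m\ge1$, we integrate by parts repeatedly, using $2\sin\theta\,\partial_\theta\Theta=\xi+2(1-\kappa)\sin\theta$. The result is
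\begin{equation}\label{eq:D}
D=\Re\sum_{m,j\ge0}\frac{d_{m,j}(\theta)}{\xi^{\kappa m^2+j}}\,\ee^{-\ii m\Theta},\qquad
d_{0,0}=\frac{1-\kappa}{2\pi}\Bigl(\theta-\frac\pi2\Bigr),\qquad d_{m,0}=\frac{\ii c_{m,0}}{\pi m}\quad(m\ge1),
\end{equation}
with $d_{m,j}\in\cC$. No constant of integration is needed. Indeed $D$ is odd about $\theta=\pi/2$, and by~\eqref{eq:sym} so are the terms with $m=0$. Integrating against an even test function centered at $\pi/2$ then shows that the constant is $O(N^{-L})$.

Now multiply~\eqref{eq:D} by the expansion of $\xi\,\Im S_n$. A term containing $\ee^{\ii l\Theta}$ with $l\ne0$ has a negligible integral. This is because each integration by parts gains a factor $\xi^{-1}$, the cutoffs having bounded derivatives with respect to $\sin\theta\,\partial_\theta$. Thus $e_n^{\mathrm{bulk}}$ is a finite sum of terms
\[
T(n):=2\int\chi\psi\;\xi^b\,c(\theta)\,\frac{\dd\theta}{\sin\theta},\qquad c\in\cC .
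\]
The harmonic $m=0$ produces the exponents $b=0,-1,-2,\dots$, and its leading term is
\begin{equation}\label{eq:lead0}
b=0,\qquad c(\theta)=\frac{(1-\kappa)^2}{4\pi}\Bigl(\frac\pi2-\theta\Bigr)\cos\theta .
\end{equation}
A harmonic $m\ge1$ produces the exponents $b=1-2\kappa m^2-j$ with $j\ge0$. Among all of these, the leading term comes from $m=1$ and is
\begin{equation}\label{eq:lead1}
b=1-2\kappa,\qquad c(\theta)=\frac{c_{1,0}^2}{4\pi}=\frac{\Gamma(1+\kappa)^2}{4\pi}.
\end{equation}

\emph{Step 3: differentiating in $n$.} Let $t:=\sqrt{2-x}$. Then $\xi=nt^3(4-t^2)^{3/2}$ and
\[
T(n)=\int_0^\infty\psi\Bigl(\frac{(nt^3)^{2/3}}\sigma\Bigr)(nt^3)^b\,\hat c(t)\,\frac{\dd t}t,\qquad
\hat c:=\frac{2\chi c\,(4-t^2)^{3b/2}}{1-t^2/4}.
\]
This formula makes sense for real $n\in[N,N+k]$. The function $\hat c$ has bounded support, and $(t\partial_t)^j\hat c=O(t^{1/2})$ for $j\ge1$. By scaling, applying $(n\partial_n)^j$ to $T$ amounts to replacing $\hat c$ by $(-\frac13t\partial_t)^j\hat c$. As $N\to\infty$, the factor $\psi$ tends to $1$ pointwise, and $nt^3\ge(\sigma/2)^{3/2}$ on its support. For $j\ge1$, dominated convergence therefore gives
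\[
(n\partial_n)^jT=
\begin{dcases}
o(1)&\text{if }b<0,\\
\tfrac23\,c(0^+)\,\mathbf 1_{\{j=1\}}+o(1)&\text{if }b=0,\\
n^b\Bigl(b^j\int_0^\infty t^{3b-1}\hat c(t)\,\dd t+o(1)\Bigr)&\text{if }b>0.
\end{dcases}
\]
The operator $n^k\partial_n^k$ is a linear combination of the $(n\partial_n)^j$ with $1\le j\le k$, and $\Delta^kT(N)$ is an average of $T^{(k)}$ over $[N,N+k]$. So it remains to identify the dominant terms.

If $\beta<4$, only~\eqref{eq:lead0} has $b\ge0$, and it behaves like $\frac{(1-\kappa)^2}{12}\log n$. If $\beta=4$, both \eqref{eq:lead0} and~\eqref{eq:lead1} have $b=0$, and together they behave like $(\frac1{48}+\frac1{24})\log n=\frac1{16}\log n$. If $\beta>4$, then~\eqref{eq:lead1} dominates and behaves like
\[
\frac{\Gamma(1+\kappa)^2}{4\pi}\,(8n)^{1-2\kappa}\int_0^\pi(\sin\theta)^{2-6\kappa}\,\dd\theta
=\frac{2^{1-6\kappa}\,\Gamma(1+\kappa)^2\,\Gamma(\frac32-3\kappa)}{\sqrt\pi\,\Gamma(2-3\kappa)}\,n^{1-2\kappa}.
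\]
In each case this is $\phi(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:energy}]
For $\beta=2$, the asymptotics follow from~\eqref{eq:GUE} and the Euler--Maclaurin formula. Let $\beta\ne2$. Summing the case $k=1$ of Lemma~\ref{lem:diff} gives $e_n\sim\phi(n)$. The Leibniz rule then gives $\Delta^k(n^{-2}e_n)\sim\varphi_\beta^{(k)}(n)$ for all $k\ge0$. The $k$-th difference of the last term in~\eqref{eq:un} is $O(n^{-2-k})$, which is of lower order. For large $t$ we have $\varphi_\beta'(t)<0<\varphi_\beta''(t)$, and eventual monotonicity and convexity follow.

It remains to treat $\beta=6$ and $n\in\{1,2\}$. The measure $\nu_1:=\EE\mu_{H_1^{(6)}}$ is the standard Gaussian. Let $\nu_2:=\EE\mu_{2H_2^{(6)}}$, so that $u_2-u_1=\log2+\En(\nu_2)-\En(\nu_1)$. By~\eqref{eq:gas}, the eigenvalues of $2H_2^{(6)}$ are distributed as $(X\pm Y)/\sqrt2$, where $X$ is standard Gaussian and $Y$ is an independent chi variable with parameter $7$. With $y:=t^2/4$, the Fourier transforms are
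\[
\hat\nu_1(t)=\ee^{-2y},\qquad
\hat\nu_2(t)=\ee^{-y}\,{}_1F_1(\tfrac72;\tfrac12;-y)=\ee^{-2y}\bigl(1-6y+4y^2-\tfrac8{15}y^3\bigr).
\]
Since $\log|x|=\int_0^\infty(\ee^{-t}-\cos tx)\,\dd t/t$, we get
\begin{align*}
\En(\nu_2)-\En(\nu_1)&=\int_0^\infty(\hat\nu_2^2-\hat\nu_1^2)\,\frac{\dd t}t
=\int_0^\infty\ee^{-4y}\Bigl(\bigl(1-6y+4y^2-\tfrac8{15}y^3\bigr)^2-1\Bigr)\frac{\dd y}{2y}\\
&=\frac12\Bigl(-3+\frac{11}4-\frac{23}{15}+\frac{21}{40}-\frac1{10}+\frac1{120}\Bigr)=-\frac{27}{40}.
\end{align*}
Hence $u_2-u_1=\log2-\frac{27}{40}=0.018\ldots$
\end{proof}

\end{document}
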